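\documentclass[preprint]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\p{\partial}
\def\be{\mathbf{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On commuting integrals of the angular Calogero--Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angular Calogero--Moser Hamiltonian is maximally superintegrable, and it has been an open
problem to find a hierarchy of commuting integrals for it. We prove that for the root systems
$A_{N-1}$, $B_N$ and $D_N$ there is no hierarchy with orders independent of $N$. For all
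couplings, any two commuting Weyl-invariant integrals of order at most $N/3$ satisfy a polynomial
relation together with the Hamiltonian. Thus all but two members of a Liouville set must have order
greater than $N/3$. We deduce this from a theorem with no restriction on the order: commutative
subalgebras of the angular part of the deformed double current algebra have transcendence degree at
most two. The proof turns commutativity into a zero curvature relation for two polynomials on the
plane and analyses their polar curves at infinity.
\end{abstract}
\maketitle

\section{Introduction}

The rational Calogero--Moser system of $N$ particles \cite{calogero} has commuting quantum
integrals of orders $1,2,\ldots,N$. They come from the power sums of the Dunkl operators
\cite{dunkl,heckman}. In a harmonic trap the power sums of the deformed number operators give
commuting integrals of orders $2,4,\ldots,2N$ \cite{poly}. In both cases one has a hierarchy: the
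order of the $k$-th integral does not depend on the number of particles.

Separation of the radial variable produces the angular Calogero--Moser Hamiltonian $H_\Omega$ on a
sphere. This system is maximally superintegrable \cite{hkln,hln} and its spectrum is known
\cite{flp}. Feigin and Hakobyan \cite{FH} described the algebra generated by the Dunkl angular
momenta and the reflection group, and they found the angular Hamiltonian in its centre. This algebra
was later identified with the $SL_2$-invariants of the rational Cherednik algebra \cite{BFH}. Its
Weyl-invariant elements give many integrals of $H_\Omega$, which in general do not commute. The
search for commuting ones was one of the main motivations of \cite{FH}. The problem was posed again
by Correa and Lechtenfeld \cite{CL}, who studied four particles with the centre of mass removed.
In that case the sphere is two-dimensional, so one additional integral is enough.

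In this paper we show that the angular system has no commuting hierarchy. We consider the root
systems $A_{N-1}$ (with the centre of mass removed, as in \cite{CL}), $B_N$ and $D_N$. We prove that
among the invariant integrals of order at most $N/3$ one cannot find even two that commute and are
algebraically independent together with $H_\Omega$. A Liouville set needs $N-3$ such integrals in
type $A$, and $N-2$ in types $B$ and $D$. We do not exclude Liouville sets at a fixed $N$ in which
all but two members have order greater than $N/3$. That part of the problem remains open.

We write the symbols of the integrals in terms of the moments $\sum_k x_k^ip_k^j$ and treat the
moments as independent variables. Their bracket is the Lie--Poisson bracket known from the Vlasov
equation (see \cite{SW}, and \cite{FKMP} for the classification of certain integrable moment
chains). Our central result is that two commuting $SL_2$-invariant rational functions of the moments
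are always algebraically dependent over the quadratic Casimir element. It resembles Bergman's
theorem on centralisers in free algebras \cite{bergman}. One ingredient of the proof, the comparison
of weighted leading forms along a Newton polygon, goes back to Dixmier \cite{dixmier}. To pass from
symbols to operators we use the deformed double current algebra, realised as in the work of Etingof,
Kalinov and Rains \cite{EKR}.

\section{Angular Hamiltonian and its integrals}
\label{sec:angular}

Let $\mathcal R\subset\R^N$ be a root system of type $A_{N-1}$, $B_N$ or $D_N$, where $N\ge6$. Let
$V$ be its linear span, $n=\dim V$, and let $W$ be its Weyl group. Fix $W$-invariant couplings
$g_\alpha\in\C$. The angular Hamiltonian is the operator
\begin{equation}
\label{Homega}
H_\Omega=-\frac12\Delta+\sum_{\alpha\in\mathcal R_+}
\frac{g_\alpha(g_\alpha-1)(\alpha,\alpha)}{2(\alpha,x)^2}
\end{equation}
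on the unit sphere in $V$, where $\Delta$ is the Laplace--Beltrami operator. The Dunkl operators and
the Dunkl angular momenta are
\[
\nabla_u=\p_u-\sum_{\alpha\in\mathcal R_+}\frac{g_\alpha(\alpha,u)}{(\alpha,x)}s_\alpha,
\qquad
M_{uv}=(x,u)\nabla_v-(x,v)\nabla_u .
\]
We use two facts from \cite{FH}. The operators $M_{uv}$ commute with $\mathbf x^2$ and
$\boldsymbol\nabla^2$. A $W$-invariant polynomial in the $M_{uv}$, $u,v\in V$, restricted to
invariant functions, is a differential operator on the sphere that commutes with $H_\Omega$.

By an \emph{integral} we mean a $W$-invariant differential operator on the sphere, with rational
coefficients, that commutes with $H_\Omega$. Invariance is automatic for non-integer couplings. For
operators with constant principal symbols in flat space this phenomenon was studied by Taniguchi
\cite{taniguchi}.

\begin{prop}
\label{invariance}
Suppose that no $g_\alpha$ is an integer. Then every differential operator $J$ on the sphere with
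rational coefficients that commutes with $H_\Omega$ is $W$-invariant.
\end{prop}

\begin{proof}
Suppose that $J-s_\alpha Js_\alpha\ne0$. Expand this operator near a generic point of the mirror in
the signed distance $t$ from the mirror. Its lowest term is $t^kP(t\p_t)$, where $k$ is odd and the
coefficients of the polynomial $P$ are operators along the mirror. The lowest term of $-2H_\Omega$
is $t^{-2}f(t\p_t)$ with $f(z)=(z-g_\alpha)(z+g_\alpha-1)$. These terms commute, so
$f(z+k)P(z)=P(z-2)f(z)$. Hence the roots of $f(z+k)$ and $f(z)$ agree modulo $2\Z$. As $k$ is odd,
we get $g_\alpha-k\equiv1-g_\alpha \pmod{2\Z}$, so $g_\alpha\in\Z$.
\end{proof}

The principal symbol of an integral of order $d$ is a Killing tensor on the sphere. Every such
tensor is a homogeneous polynomial of degree $d$ in the classical angular momenta \cite{takeuchi}.
We therefore regard the symbol as a polynomial of degree $2d$ in $(x,p)\in V\times V$. It is
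invariant under $W$ and under the group $SL_2$, which acts on all pairs $(x_k,p_k)$ simultaneously.
We call the functions
\begin{equation}
\label{moments}
\xi_{ij}=\sum_{k=1}^N x_k^ip_k^j
\end{equation}
the \emph{moments} of degree $i+j$. In types $B$ and $D$ only moments of even degree are used
throughout.

\begin{thm}
\label{main}
Let $J_1$ and $J_2$ be commuting integrals of $H_\Omega$, with arbitrary couplings $g_\alpha$.

{\rm(a)} If their orders are at most $N/3$, then $H_\Omega$, $J_1$, $J_2$ satisfy a non-trivial
polynomial relation with constant coefficients.

{\rm(b)} Let their orders be arbitrary. If their principal symbols are polynomials in the moments of
degree at most $\sqrt{N/2}$, then the principal symbols of $H_\Omega$, $J_1$, $J_2$ are
algebraically dependent.
\end{thm}

A Liouville set consists of $n-1$ algebraically independent commuting integrals, one of which is
$H_\Omega$. By part (a), at least $n-3$ of them have order greater than $N/3$. The proof of Theorem
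\ref{main} occupies the next four sections.

\section{Moment algebra and zero curvature relation}
\label{sec:moments}

Let $\F$ be the field of rational functions over $\C$ in independent variables $\xi_{ij}$,
$i+j\ge2$, and let $K$ be its algebraic closure. Denote by $K_m\subset K$ the subfield of elements
that are algebraic over the moments of degree at most $m$.

From now until Section \ref{sec:quantum}, $x$ and $p$ are two scalar variables and
$\{P,Q\}=P_xQ_p-P_pQ_x$. Let $\cP\subset K[x,p]$ be the span of the monomials $x^ip^j$ that
correspond to the variables $\xi_{ij}$, and let $\cP_{\le m}$ consist of its elements of degree at
most $m$. We encode the differential of $u\in K$ by the polynomial
\[
du=\sum\frac{\p u}{\p\xi_{ij}}\,x^ip^j\in\cP .
\]
Thus $u\in K_m$ if and only if $du\in\cP_{\le m}$. Derivations $\delta$ of $K$ over $\C$ are the
same as $K$-linear functionals on $\cP$, through $\delta u=\pair{\delta}{du}$. We extend these
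functionals by zero to the remaining monomials. We also let derivations act on the coefficients of a
polynomial $A$, and we denote the result by $\delta A$. The symmetry of second derivatives reads
\begin{equation}
\label{hessian}
\pair{\delta'}{\delta(du)}=\pair{\delta}{\delta'(du)} .
\end{equation}

Define a $K$-linear functional $\xi$ on $K[x,p]$ by $\xi(x^ip^j)=\xi_{ij}$ on $\cP$, $\xi(1)=N$, and
$\xi=0$ on the remaining monomials. For $A,B\in\cP$ put
\[
\hat A=A-\frac{\xi(A_x)\,x+\xi(A_p)\,p}{N},\qquad
\Pi(A,B)=\xi(\{\hat A,\hat B\}).
\]
Under the substitution \eqref{moments}, $\Pi(dF,dG)$ becomes the canonical Poisson bracket of $F$
and $G$ on $V\times V$. The linear term in $\hat A$ projects the gradient onto $V$, and it vanishes
in types $B$ and $D$. Since $\xi(\hat A_x)=\xi(\hat A_p)=0$, we have $\xi(\{\hat A,\lambda\})=0$ for
any linear form $\lambda$. Hence for every derivation $\delta$
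\begin{equation}
\label{variation}
\delta\,\Pi(A,B)=\pair{\delta}{\{\hat A,\hat B\}}+\Pi(\delta A,B)+\Pi(A,\delta B).
\end{equation}
For $A\in\cP$ let $D_A$ be the derivation $D_Au=\Pi(du,A)$. Suppose that $A=dF$, $B=dG$ and
$\Pi(A,B)=0$. By \eqref{hessian}, the last two terms in \eqref{variation} add up to
$\pair{\delta}{D_BA-D_AB}$. As $\delta$ is arbitrary, we obtain the \emph{zero curvature relation}
\begin{equation}
\label{zc0}
\deg\bigl(D_B\hat A-D_A\hat B+\{\hat A,\hat B\}\bigr)\le1 .
\end{equation}

A function $F$ is $SL_2$-invariant if and only if $\Pi(dF,Q)=0$ for all quadratic forms $Q$. The
simplest invariant is $C=\xi_{20}\xi_{02}-\xi_{11}^2$, which is proportional to the symbol of
$H_\Omega$. On quadratic forms $\Pi$ has rank two, and its kernel there is spanned by
\[
dC=\xi_{02}x^2-2\xi_{11}xp+\xi_{20}p^2 .
\]

\begin{thm}
\label{pairs}
Let $F,G\in\F$ be $SL_2$-invariant and let $\Pi(dF,dG)=0$. Then $C$, $F$, $G$ are algebraically
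dependent.
\end{thm}

We argue by contradiction. Until the end of Section \ref{sec:roots} we assume that $dC$, $dF$, $dG$
are linearly independent over $K$. Then every non-zero linear combination of $dF$ and $dG$ has
degree at least three, because a quadratic one would be proportional to $dC$. We may assume that
$\deg dF\ge\deg dG$. Put $A=dF$ and $a=\deg A$, so that $F,G\in K_a$. Let $A_a$ be the leading
homogeneous form of $A$.

Apply \eqref{zc0} to $F$ and $\xi(Q)$, where $Q$ is a quadratic form with constant coefficients. We
get $D_QA_a=\{Q,A_a\}$. For $Q=p^2$ this shows that $x$ does not divide $A_a$, since the right-hand
side would otherwise have a lower multiplicity of $x$ than the left-hand side. So we can write
\begin{equation}
\label{top}
A_a=\kappa\prod_{i=1}^r(p-y_ix)^{m_i}=\kappa\,\varphi^{a/e}.
\end{equation}
Here the $y_i\in K$ are distinct, and $\varphi\in\F[x,p]$ is a form of degree $e$ which is monic in
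$p$ and is not a proper power. We call the $y_i$ the \emph{roots}. The terms of order $m_i-1$ in
$p-y_ix$ in the equality $D_QA_a=\{Q,A_a\}$ give
\begin{equation}
\label{covariance}
\Pi(dy_i,Q)=-2Q(1,y_i).
\end{equation}
By linearity this holds for all quadratic forms $Q$ over $K$.

\begin{lemma}
\label{leading}
Let $U\in\cP_{\le a}$. If $\Pi(U,A)$ and the coefficients of $U$ lie in $K_a$, then
$\deg\{U,A\}\le a$. If $\deg\{U,A\}\le a$ and $\deg U\ge3$, then the leading form of $U$ is
proportional to a power of $\varphi$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{variation} applied to all $\delta$ that vanish on $K_a$,
because $\{U,A\}-\{\hat U,\hat A\}$ has degree less than $a$. For the second, let $U_j$ be the
leading form of $U$. As $j+a-2>a$, we have $\{U_j,A_a\}=0$. By Euler's identity $U_j^a$ is then
proportional to $A_a^j$.
\end{proof}

The lemma applies to all linear combinations of $dF$ and $dG$ over $K_a$. Hence one of them, which
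we call $B$, has degree $b$ with $3\le b<a$ and has leading form $\varphi^{b/e}$. Relation
\eqref{zc0} for $F$ and $G$ gives
\begin{equation}
\label{zc}
D_B\hat A-D_A\hat B+\{\hat A,\hat B\}=c_A\hat A+c_B\hat B+(\text{terms of degree}\le1)
\end{equation}
for some $c_A,c_B\in K$.

\begin{lemma}
\label{Bconst}
If $\delta$ vanishes on $\cP_{\le b}+KA$, then $\delta B=\delta\hat B=0$. In particular,
$dy_i\in\cP_{\le b}+KA$ for all $i$.
\end{lemma}

\begin{proof}
Let $\delta'$ vanish on $A$ and $B$. Both $\delta$ and $\delta'$ vanish on $dF$ and $dG$, so
\eqref{hessian} gives $\pair{\delta'}{\delta B}=\pair{\delta}{\delta'B}=0$. Thus
$\delta B\in KA+KB$. But $\delta B$ has degree at most $b$ and does not contain $p^b$, so
$\delta B=0$. Since $\delta$ also vanishes on $K_b$, we get $\delta\hat B=0$. Finally
$\delta y_i=0$, as $y_i$ is a root of the leading form of $B$.
\end{proof}

\section{Polar curves at infinity}
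\label{sec:polar}

We use Puiseux series in decreasing powers of $x$ with coefficients in $K$. Derivations act on their
coefficients, and dots stand for lower powers of $x$. Let $U$ be $A$ or $B$. We say that a root $y$
is \emph{critical for} $U$ if there is a series $\gamma=yx+\ldots$ such that
\begin{equation}
\label{critical}
\hat U_p(x,\gamma)=0,\qquad \hat U(x,\gamma)=-\tfrac12(D_Uy)\,x^2+\ldots.
\end{equation}
Apply a derivation $\delta$ to the second equality. The term with $\delta\gamma$ drops out by the
first equality, and we get
\begin{equation}
\label{envelope}
(\delta\hat U)(x,\gamma)=-\tfrac12\,\delta(D_Uy)\,x^2+\ldots.
\end{equation}

\begin{prop}
\label{polar}
Let $y$ be a root of multiplicity $m$ in $A_a$. Then $y$ is critical for $A$ in each of the
following cases:

{\rm(i)} $m\le a/2$;

{\rm(ii)} $a<2b-2$, or $a=2b-2$ and $m<a$;

{\rm(iii)} $y$ is not critical for $B$.
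\end{prop}

\begin{proof}
Choose a series $\pi=yx+\ldots$ with $\hat A(x,\pi)=0$. The substitution $p=\pi+q$ preserves the
bracket. For $U=A,B$ let $h_U$ be the finite sum of positive powers of $x$ such that
$\p_xh_U=D_U\pi+O(x^{-1})$. Put
\[
\tilde U(x,q)=\hat U(x,\pi+q)+h_U(x),\qquad\text{where}\quad h_U=\tfrac12(D_Uy)\,x^2+\ldots.
\]
By the chain rule,
\[
(D_B\hat A)(x,\pi+q)=D_B\bigl(\hat A(x,\pi+q)\bigr)+\{\tilde A,h_B\}+O(x^{-1})\tilde A_q ,
\]
and the same holds with $A$ and $B$ interchanged. So \eqref{zc} takes the form
\begin{equation}
\label{zcmoving}
\{\tilde A,\tilde B\}=(c_A-D_B)\tilde A+(c_B+D_A)\tilde B
+O(x^{-1})\tilde A_q+O(x^{-1})\tilde B_q+O(x^2)+O(1)\,q,
\end{equation}
where each $O(\cdot)$ is a series in $x$ alone.

Give $x$ the weight $1$ and $q$ a real weight $\sigma\le1$. Let $w_U(\sigma)$ be the weighted degree
of $\tilde U$, and let $\tilde U_\sigma$ be its leading form. The function $w_U$ is convex and
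piecewise linear. Its left derivative at $\sigma$ is the lowest power of $q$ in $\tilde U_\sigma$.
We have $w_A(1)=a$ and $w_B(1)=b$, and convexity gives
\begin{equation}
\label{convex}
w_A(\sigma)\ge a-m(1-\sigma).
\end{equation}
The polynomial $\hat A(x,\pi+q)$ is divisible by $q$. Its weighted degree therefore increases
strictly with $\sigma$ and equals $2$ at a unique rational $\sigma_A<1$. On $[\sigma_A,1]$ this
degree coincides with $w_A$.

The following observation will be used twice. Suppose that $w_U(\sigma)=2$ for a rational
$\sigma<1$, and write $\tilde U_\sigma=x^2f(qx^{-\sigma})$.
\begin{equation}
\label{test}
\text{If the polynomial $f$ has a multiple root, then $y$ is critical for $U$.}
\end{equation}
Indeed, let $\tau$ be such a root. The leading form of $\hat U_p(x,\pi+q)$ is
$x^{2-\sigma}f'(qx^{-\sigma})$. By the Newton--Puiseux theorem, $\hat U_p$ has a root
$\gamma=\pi+\tau x^\sigma+\ldots$. Since $f(\tau)=0$, the series $\hat U(x,\gamma)+h_U$ has degree
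less than two. This is \eqref{critical}.

Let $s\ge\sigma_A$ be the least number such that $w_B=\frac ba w_A$ on $[s,1]$. We claim that
\begin{equation}
\label{dominate}
w_B(\sigma)>1+\sigma\qquad\text{for}\quad s\le\sigma<1 .
\end{equation}
In case (i), \eqref{convex} gives $w_B\ge\frac b2(1+\sigma)$. Together with $b\ge3$ and $w_B>0$ this
proves the claim. In case (ii), \eqref{convex} gives $w_A\ge a\sigma$, with strict inequality if
$m<a$. Hence
\[
w_B-\sigma\ \ge\ \frac{b-1}{a}\,w_A\ \ge\ \frac{2b-2}{a}\ \ge\ 1,
\]
and the first or the last inequality is strict. In case (iii) the claim is clear if
$w_B(\sigma)\ge2$. Otherwise $w_B(\sigma_B)=2$ for a rational $\sigma_B\in(\sigma,1)$. By
\eqref{test}, the form $\tilde B_{\sigma_B}$ is not divisible by $q^2$. So the left derivative of
$w_B$ at $\sigma_B$ is at most one, and $w_B(\sigma)\ge2-(\sigma_B-\sigma)>1+\sigma$. This proves
\eqref{dominate}.

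Next we show that
\begin{equation}
\label{power}
(\tilde A_s)^b=\text{const}\cdot(\tilde B_s)^a .
\end{equation}
For $s=1$ both sides are proportional to the same power of $\varphi(x,yx+q)$. Let $s<1$. At
$\sigma=s$ we have $w_A\ge2$ and $w_A>w_B>\max(0,1+s)$. Every term on the right-hand side of
\eqref{zcmoving} therefore has weight less than $w_A+w_B-1-s$. Hence $\{\tilde A_s,\tilde B_s\}=0$.
By the weighted Euler identity this means that
$w_A\tilde A_s\,\p_q\tilde B_s=w_B\tilde B_s\,\p_q\tilde A_s$, which gives \eqref{power}.

By \eqref{power}, the left derivatives of $w_A$ and $w_B$ at $s$ are in the ratio $a:b$. The
minimality of $s$ now forces $s=\sigma_A$. Thus $\tilde A_s=x^2f(qx^{-s})$ with a non-constant
polynomial $f$. By \eqref{power} each root of $f$ has multiplicity at least $a/b>1$, and
\eqref{test} completes the proof.
\end{proof}

If $y$ is critical for $A$, then \eqref{envelope} shows that $D_Ay=\Pi(dy,A)$ is annihilated by all
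derivations that vanish on $K_a$. So it lies in $K_a$, and Lemma \ref{leading} gives
\begin{equation}
\label{small}
\deg\{dy,A\}\le a .
\end{equation}

\section{Roots of the leading form}
\label{sec:roots}

The next lemma uses the fact that $F$ is a rational function of the moments, and not merely an
algebraic one.

\begin{lemma}
\label{rational}
Let $t\in\F$ and $j=\deg dt\ge3$. Suppose that the leading form of $dt$ is a product $\psi\lambda$,
where $\deg\lambda\le1$, and $\psi$ is monic in $p$ with coefficients algebraic over $K_{j-1}(t)$.
Then every multiple root of $\psi(1,p)$ lies in $K_{j-1}$.
\end{lemma}

\begin{proof}
Put $k=K_{j-1}$, and let $L\subset K$ be the algebraic closure of $k(t)$. Let $\eta$ be the vector
of the $j+1$ moments of degree $j$. Write $t=u(\eta)/v(\eta)$ with coprime polynomials $u,v$ over
$k$. Introduce a vector $z$ of $j+1$ new variables, regarded as a linear functional on forms of
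degree $j$. The polynomial $R(z)=u(z)-tv(z)$ is irreducible over $k(t)$, so its irreducible factors
over $L$ are conjugate. Let $R_0$ be the factor that vanishes at $\eta$. The point $\eta$ has
transcendence degree $j$ over $L$. Hence any polynomial over $L$ that vanishes at $\eta$ is
divisible by $R_0$.

The gradient of $R_0$ at $\eta$ is proportional to $\psi\lambda$. Let $T$ be the space of forms of
degree $j$ over $L$ that are divisible by $\psi$, so that $\dim T\le2$. The derivative of $R_0$
along a vector that annihilates $T$ vanishes at $\eta$. It has lower degree than $R_0$, so it is
zero. Thus $R_0$ is a polynomial in the linear functions $z(\chi)$, $\chi\in T$. Since $\dim T\le2$,
its highest homogeneous part is a product of such functions.

It follows that the highest homogeneous part of $R$ is a product of linear functions $z(\chi)$,
where the $\chi$ are non-zero forms and at least one of them is divisible by $\psi$. Substitute for
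$z$ the evaluation at the point $(1,p)$. We get a non-zero polynomial $f(p)-th(p)$ with
$f,h\in k[p]$, which is divisible by $\psi(1,p)$. If $f$ and $h$ are linearly dependent, all its
roots lie in $k$. Otherwise its multiple roots are roots of the non-zero polynomial
$fh'-f'h\in k[p]$, so they lie in $k$ too.
\end{proof}

\begin{prop}
\label{roots}
Either all $dy_i$ are quadratic forms, or $\max_i\deg dy_i=e\ge3$. Every root is critical for $A$
and satisfies $m_i\le a/2$.
\end{prop}

\begin{proof}
Let $y$ be a root of multiplicity $m$ with $j=\deg dy\ge3$, and let $Z$ be the leading form of $dy$.
We first show that $Z$ is proportional to a power of $\varphi$.

Suppose that it is not, so that $\{Z,\varphi\}\ne0$. By \eqref{small} and Lemma \ref{leading}, $y$
is not critical for $A$. By Proposition \ref{polar}(iii) it is critical for $B$. Lemma \ref{Bconst}
gives $j\le b$, so $y$ and the coefficients of $dy$ lie in $K_b$. Let $\delta$ vanish on
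$\cP_{\le b}+KA$. Then $\delta\,\Pi(dy,B)=\delta(D_By)=0$ by Lemma \ref{Bconst} and
\eqref{envelope}. Formula \eqref{variation} now shows that
\[
\{dy,B\}\in\cP_{\le b}+KA .
\]
This bracket has leading form $\{Z,\varphi^{b/e}\}$, of degree $j+b-2>b$. Hence this form is
proportional to $A_a$, and $a=j+b-2\le2b-2$. By Proposition \ref{polar}(ii) we must have $a=2b-2$
and $m=a$. Then $j=b$, $\varphi=p-yx$, $y\in\F$, and $\{Z,\varphi\}$ is proportional to
$\varphi^{b-1}$. So $Z$ is divisible by $\varphi^{b-1}$. Lemma \ref{rational} with $t=y$ and
$\psi=\varphi^{b-1}$ gives $y\in K_{b-1}$, because $b-1\ge2$. This contradicts $j=b$.

Thus $Z$ is proportional to $\varphi^{j/e}$. In particular, the coefficients of $\varphi$ lie in
$K_j$, and so do all the roots. Therefore $j=\max_i\deg dy_i$, and the components of degree $j$ of
all $dy_i$ are multiples of $\varphi^{j/e}$. Choose a coefficient $t\in\F$ of $\varphi$ that does
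not lie in $K_{j-1}$. As $dt$ is a linear combination of the $dy_i$, its leading form is
proportional to $\varphi^{j/e}$. By the Jacobian criterion all the roots are algebraic over
$K_{j-1}(t)$. Lemma \ref{rational} shows that $y$ is a simple root of $\varphi^{j/e}$. Hence $j=e$
and $m=a/e\le a/3$.

Suppose now that some root $y$ has $m>a/2$. It is the only root of this multiplicity, so $y\in\F$.
By the previous paragraph $dy$ is quadratic, and therefore $\Pi(dy,dC)=0$. By \eqref{covariance},
\[
\xi_{02}-2\xi_{11}y+\xi_{20}y^2=0 .
\]
This equation has no solution in $\F$. So $m_i\le a/2$ for all $i$, and Proposition \ref{polar}(i)
applies to every root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $Y$ be the $K$-span of $dy_1,\ldots,dy_r$, and let $Y_2$ be the subspace of quadratic forms in
$Y$. By \eqref{covariance}, $\dim Y\ge\min(r,3)$. By Proposition \ref{roots} and \eqref{small},
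every $U\in Y$ satisfies $\deg\{U,A\}\le a$. Lemma \ref{leading} and Proposition \ref{roots} then
show that $U$ is quadratic or has leading form proportional to $\varphi$. So $Y_2$ has codimension
at most one in $Y$.

Since $m_i\le a/2$, we have $r\ge2$. If $r=2$, then $m_1=m_2$, so $e=2$ and $Y=Y_2$. In all cases
\begin{equation}
\label{dimY}
\dim Y_2\ge2 .
\end{equation}
The roots lie in $K_b$, because $e\le b$. So we can write $dy_i=c_iU_0+Q_i$ with $U_0\in Y$,
$Q_i\in Y_2$ and $c_i\in K_b$, where all $c_i=0$ if $Y=Y_2$. The invariance of $F$ gives
$\Pi(Q_i,A)=0$. Hence
\begin{equation}
\label{velocity}
D_Ay_i=c_i\theta,\qquad \theta=\Pi(U_0,A).
\end{equation}

Take any $Q=\sum u_i\,dy_i\in Y_2$. The forms $A_a$ and $\p A_a/\p y_i=-m_ixA_a/(p-y_ix)$ are
linearly independent. So there is a derivation $\delta$ that vanishes on $K_{a-1}$ and satisfies
\[
\pair{\delta}{A_a}=0,\qquad \pair{\delta}{\p A_a/\p y_i}=u_i .
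\]
By \eqref{hessian} and \eqref{top}, for any derivation $\delta'$ we have
\[
\pair{\delta'}{\delta A}=\pair{\delta}{\delta'A_a}=\sum u_i\,\delta'y_i=\pair{\delta'}{Q}.
\]
Thus $\delta A=Q$, and $\delta\hat A$ differs from $Q$ by a linear form. Also $\delta c_i=0$, since
$b<a$. Now \eqref{envelope} and \eqref{velocity} give
\[
Q(1,y_i)=-\tfrac12\,c_i\,\delta\theta,\qquad i=1,\ldots,r .
\]
So the linear map $Y_2\to K^r$, $Q\mapsto(Q(1,y_i))$, takes values in the span of the single vector
$(c_i)$. If $r\ge3$, this map is injective, so $\dim Y_2\le1$. If $r=2$, the map is zero and its
kernel has dimension at most one. Both cases contradict \eqref{dimY}.
\end{proof}

\section{Quantum integrals}
\label{sec:quantum}

Independent operators may have dependent symbols, and cancelling the symbols may require polynomials
of very high order. For this reason we lift the integrals to an algebra in which the moments are
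independent in all degrees.

Let $\cA_\nu=\be H_g\be$ be the spherical rational Cherednik algebra of the symmetric group on
$\R^\nu$ in type $A$, and of the group $B_\nu$ in types $B$ and $D$. Here $\be$ is the symmetriser,
and in type $D$ the coupling of the short roots is zero. The algebra is filtered by
$\deg x_k=\deg\nabla_k=1$. By \cite{EG}, it acts faithfully by differential operators, and its
associated graded algebra is the algebra of invariant polynomials in $x_k,p_k$. The commutator lowers
the degree by two and induces the canonical bracket, up to sign. The moments generate the invariant
polynomials \cite{weyl}.

Let $\cS$ be the polynomial algebra in the variables $\xi_{ij}$ of positive degree, so that $\xi_{10}$
and $\xi_{01}$ are now included in type $A$. Equip it with the bracket
$\{\xi(P),\xi(Q)\}=\xi(\{P,Q\})$, where $\xi(x^ip^j)=\xi_{ij}$ and $\xi(1)=N$.

\begin{lemma}
\label{stable}
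The substitution \eqref{moments}, with $x,p\in\C^N$, is injective on the elements of $\cS$ of degree
at most $N$. It is also injective on the $SL_2$-invariant elements of degree at most $4N/3$.
\end{lemma}

\begin{proof}
A product of $l\le N$ moments contains a term that involves $l$ different particles. This term
occurs in no other product of at most $l$ moments. So the products of at most $N$ moments are
linearly independent, which gives the first statement. Consider an invariant of degree $k$ that is
homogeneous of degree $u$ in $\xi_{10},\xi_{01}$. The other moments contribute degree $k-u$ and must
supply an $SL_2$-weight $u$, so $u\le k/2$. Each of its monomials thus has at most
$u+(k-u)/2\le3k/4$ factors. This gives the second statement.
\end{proof}

The algebra in the next proposition is the deformed double current algebra studied in \cite{EKR}. We
include a construction in the form that we need.

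\begin{prop}{(cf. \cite{EKR})}
\label{ddca}
There are a filtered algebra $\cD$ with generators $T_{ij}$ and a filtered homomorphism
$\rho\colon\cD\to\cA_N$ such that $\rho(T_{ij})=\be\sum_kx_k^i\nabla_k^j\,\be$. The associated graded
Poisson algebra of $\cD$ is $\cS$, and $T_{ij}$ has symbol $\xi_{ij}$.
\end{prop}

\begin{proof}
For a word $u$ in the letters $x,\nabla$, let $u(k)$ be the same word in $x_k,\nabla_k$. Put
$T_u=\be\sum_ku(k)\be\in\cA_\nu$, so that the empty word gives $\nu$. We have
\begin{equation}
\label{twoindex}
\be\sum_{k\ne l}u(k)v(l)\,\be=T_uT_v-T_{uv},
\end{equation}
except that in types $B$ and $D$ the left-hand side is zero if $u$ or $v$ has odd length.

For $k\ne l$ the commutator $[\nabla_k,x_l]$ is a combination of the reflections in the roots
$e_k\pm e_l$. The commutator $[\nabla_k,x_k]$ is a combination of $1$, the reflection in $e_k$, and
the sum over $l\ne k$ of the reflections in $e_k\pm e_l$. (In type $A$ only the roots $e_k-e_l$
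occur.) The coefficients do not depend on $\nu$. Each reflection can be moved to the right and
absorbed by $\be$.

Consider the sum over $k\ne l$ of a word whose letters carry the indices $k$ and $l$. Interchanging
adjacent letters with different indices produces shorter sums of the same kind. So the sum reduces
to a combination of the sums \eqref{twoindex}. Likewise, interchanging adjacent letters in $T_u$
changes it by sums with one or two indices whose words are shorter by two letters. Note also that
\[
[T_u,T_v]=T_{uv}-T_{vu}+\be\sum_{k\ne l}[u(k),v(l)]\,\be .
\]
By induction on the length, $[T_{ij},T_{i'j'}]$ equals a non-commutative polynomial in the
generators, of degree at most $i+j+i'+j'-2$. Its coefficients are polynomials in $\nu$, and the same
formula is valid for every $\nu$.

Define an algebra over $\C[\nu]$ by these generators and commutation relations. It is spanned by the
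ordered monomials. By Lemma \ref{stable}, any finite set of them is linearly independent in
$\cA_\nu$ for all large $\nu$. So they form a basis over $\C[\nu]$. The induced bracket has the
stated form, with $\xi(1)=\nu$, for all large $\nu$, and hence identically in $\nu$. Setting $\nu=N$
gives $\cD$ and $\rho$.
\end{proof}

Define the \emph{angular part} $\cD_\Omega\subset\cD$ to be the centraliser of $T_{20}$ and $T_{02}$
and, in type $A$, also of $T_{10}$ and $T_{01}$.

\begin{thm}
\label{quantum}
The algebra $\cD_\Omega$ does not contain three algebraically independent commuting elements.
\end{thm}

\begin{proof}
The symbols of the elements of $\cD_\Omega$ are $SL_2$-invariant. In type $A$ they also commute with
$\xi_{10}$ and $\xi_{01}$, so they are invariant under translations of the $(x,p)$-plane. As
$\xi(1)\ne0$, such a function is determined by its restriction $F$ to $\xi_{10}=\xi_{01}=0$. By
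translation invariance, its full differential there is $\widehat{dF}$. So in all types the symbols
embed in $\F$, and their bracket is given by $\Pi$.

Suppose that three such elements exist. The algebra they generate has dimension at least $ck^3$ in
degrees at most $k$, for some $c>0$. The same holds for the Poisson commutative algebra of its
symbols. Order the monomials of $\cS$ by degree and then lexicographically. If the leading exponents
of the symbols spanned a space of dimension at most two, there would be only $O(k^2)$ of them in
degrees at most $k$. So there are three symbols with linearly independent leading exponents, and
they are algebraically independent. Two of them are algebraically independent together with $C$.
This contradicts Theorem \ref{pairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $J$ be an integral of order $d\le N/3$. In type $D$ its symbol is $B_N$-invariant. Indeed,
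a $D_N$-invariant polynomial that is odd under the sign changes has degree at least $N>2d$. Write
the symbol as a polynomial in the classical angular momenta and replace them by the $M_{uv}$,
$u,v\in V$. Average the result over $W$ (over $B_N$ in type $D$) and restrict it to invariant
functions. This gives an integral with the same symbol as $J$. By induction on $d$, the operator $J$
itself comes from an invariant polynomial of degree at most $d$ in the $M_{uv}$.

Thus $J$ is an element of $\cA_N$ of degree at most $2d$. It commutes with $\mathbf x^2$ and
$\boldsymbol\nabla^2$, and in type $A$ also with $\sum x_k$ and $\sum\nabla_k$. By Lemma
\ref{stable} and the fact that the moments generate the invariants, $\rho$ is bijective in degrees
at most $N$. Hence $J$ has a unique lift to $\cD$ of degree at most $2d$, and this lift lies in
$\cD_\Omega$.

Lift $H_\Omega$, $J_1$ and $J_2$ in this way. The commutator of any two lifts lies in
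$\cD_\Omega\cap\ker\rho$ and has degree less than $4N/3$. If it were non-zero, its symbol would be a
non-zero invariant that vanishes under the substitution \eqref{moments}. This is impossible by Lemma
\ref{stable}. So the lifts commute, and by Theorem \ref{quantum} they satisfy a non-trivial
polynomial relation. It remains to apply $\rho$.

(b) Let $k$ be the integer part of $\sqrt{N/2}$. We may assume that $k\ge2$, since otherwise the
symbols are constant. There are fewer than $2k^2\le N$ moments of degrees $1,\ldots,2k-2$. A linear
relation between their differentials at a point of $\C^{2N}$ is a polynomial without constant term
that has critical points at all $(x_l,p_l)$. Each additional generic point lowers the dimension of
the space of such polynomials, until it is zero. So these moments are algebraically independent. In
type $A$ it follows, by translating the particles, that the moments of degrees $2,\ldots,2k-2$ are
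independent on $V\times V$.

The symbols of $J_1$ and $J_2$ therefore define $SL_2$-invariant elements $F,G\in\F$. The bracket
$\Pi(dF,dG)$ involves only moments of degree at most $2k-2$, and it vanishes on $V\times V$. So it
vanishes in $\F$, and Theorem \ref{pairs} applies.
\end{proof}

\section{Concluding remarks}

The bound in Theorem \ref{quantum} is sharp. The Casimir element of the $sl(2)$ generated by
$T_{20}$ and $T_{02}$ is central in $\cD_\Omega$, so it commutes with any one further element. The
contrast with the $gl(N)$ version of the algebra in \cite{FH} is complete: that algebra contains the
whole hierarchy of \cite{poly}.

It remains open whether, for a fixed large $N$, there is a Liouville set made of operators of high
order. The restriction on the order cannot be removed by an argument that applies to all rational
symbols. Indeed, the cross-ratios of the quantities $p_k/x_k$ Poisson commute and are
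$SL_2$-invariant. Their symmetric functions give $N-3$ independent commuting rational symbols in
type $B$. These commute only by virtue of the relations between the moments of $N$ particles. A
proof for all orders would thus have to use the polynomiality of the symbols.

The removal of the centre of mass in type $A$ matters for a similar reason. On the whole of
$\C^{2N}$ put $w_k=\sum_l(x_kp_l-x_lp_k)$. Then $\{w_k,w_l\}=a_kw_l-a_lw_k$ for some rational
functions $a_k$, so the ratios of the $w_k$ commute. Their symmetric functions show that Theorem
\ref{pairs} fails if the moments of degree one are kept. The results above do not cover integrals on
$S^{N-1}$ that mix the centre of mass with the relative motion, and it would be interesting to
settle this case as well.

\end{document}
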